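# Chaotic layers in perturbed elliptic oscillators at arbitrarily weak perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quartic galactic Hamiltonian of two oscillators in 1:1 resonance. For two of its three types of phase plane, Caranicolas & Vozikis found numerically a thin chaotic layer that their map did not reproduce. We prove that every Hamiltonian of these two types has chaotic motion. Its unstable straight-line orbits have transverse homoclinic orbits at all perturbation strengths below escape, with the possible exception of a finite set or a sequence tending to zero. Consequently no second analytic integral exists, even near the equilibrium point. For the first type we also show that the separatrices of the map never split.

## 1. Introduction

Perturbed harmonic oscillators are standard models for the motion of stars near the centre of a galaxy. Caranicolas & Vozikis (1999, hereafter CV) compared numerical integration with a map derived by averaging, for the Hamiltonian

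$$H=\tfrac12(p_x^2+p_y^2+x^2+y^2)-\epsilon\left[\beta(x^4+y^4)+2\alpha x^2y^2\right]=h .\tag{1}$$

They distinguished three types of phase plane. In type C both methods gave a large chaotic sea. In type A ($0<\beta<\alpha<3\beta$) and type B ($0<\alpha<\beta$) the integration gave small chaotic regions near the separatrix, and the map gave none. These regions were displayed at the escape perturbation, which is

$$\epsilon_{\rm esc}=\frac1{8h(\alpha+\beta)}\quad\text{(type A)},\qquad \epsilon_{\rm esc}=\frac1{16h\beta}\quad\text{(type B)}.\tag{2}$$

The same potential was studied by Armbruster et al. (1989). Llibre & Roberto (2013) obtained periodic orbits by averaging. Acosta-Humánez et al. (2018) proved that a second rational integral exists only for $\alpha=0$, $\beta$ or $3\beta$. Such algebraic results do not imply chaos on a real energy surface. The theory of saddle-centre loops does give horseshoes, but only near the energy of the saddle, that is, near escape (Grotta Ragazzo 1997; Yagasaki 2000; see also de Paulo & Salomão 2019).

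For small $\epsilon$ the splitting of separatrices is exponentially small. Lower bounds in such problems usually depend on a Stokes constant, which must be shown to be non-zero in each model (Gelfreich 1999; Baldomá et al. 2023). We know of no proof that the separatrices of (1) split in types A and B.

We address three questions:

1. Do the unstable straight-line orbits stay unstable up to escape?
2. Is there chaos for all $\alpha,\beta$ of types A and B, and for arbitrarily weak perturbation?
3. Would better resolution reveal a splitting of separatrices in the map?

The first two are answered as follows.

**Theorem.** *Fix $h>0$ and any $\alpha,\beta$ of type A or B. For $0<\epsilon<\epsilon_{\rm esc}$ let $\Sigma$ be the bounded component of the surface $H=h$. Let $\gamma_\pm$ be its two axial orbits (type A) or its two diagonal orbits (type B).*

*(a) The orbits $\gamma_\pm$ are hyperbolic for every such $\epsilon$.*

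*(b) Each has a transverse homoclinic orbit in $\Sigma$, unless $\epsilon$ belongs to an exceptional set which is finite (possibly empty) or a sequence tending to zero. Outside this set the flow on $\Sigma$ has a horseshoe, positive topological entropy, and no non-constant real-analytic integral.*

We do not compute the splitting. We show that if the separatrices were unsplit too often, they would remain unsplit up to the energy of the maxima of the potential, beyond escape, where this is impossible. Analyticity in a parameter was used for a related purpose by Xia (1992). Paradela & Terracini (2022) obtained oscillatory motions for almost all parameter values by a variational method. Both works concern restricted three-body problems.

Section 2 introduces the maps, proves (a), and answers question 3 for type A. Section 3 constructs heteroclinic orbits at every energy. Section 4 shows that the separatrices split, and Section 5 completes the proof of (b). We discuss the results in Section 6.

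## 2. Maps and stability conditions

Consider the system

$$\ddot u=-u(1-u^2-rv^2),\qquad \ddot v=-v(1-v^2-ru^2),\qquad 0<r<1,\tag{3}$$

with energy $E=\frac12(\dot u^2+\dot v^2)+V$, where $V=\frac12(u^2+v^2)-\frac14(u^4+v^4+2ru^2v^2)$. In the variables $(X,Y)=\frac12\sqrt{1+r}\,(u+v,\,u-v)$ it becomes

$$\ddot X=-X(1-X^2-\rho Y^2),\qquad \ddot Y=-Y(1-Y^2-\rho X^2),\qquad \rho=\frac{3-r}{1+r}\in(1,3).\tag{4}$$

With $E_*=1/[2(1+r)]$ and $\delta=\frac14(1-E/E_*)$, the energy integral reads

$$\dot X^2-\tfrac12(1-X^2)^2+\dot Y^2+(1-\rho X^2)Y^2-\tfrac12Y^4=-2\delta .\tag{5}$$

Type B is system (3) with $(u,v)=2\sqrt{\epsilon\beta}\,(x,y)$ and $r=\alpha/\beta$. Type A is system (4) with $(X,Y)=2\sqrt{\epsilon\beta}\,(x,y)$ and $\rho=\alpha/\beta$. In both cases $E=\epsilon/(4\epsilon_{\rm esc})$. The equilibria of (3) are the origin, four saddles $(\pm1,0),(0,\pm1)$ of energy $1/4$, and four maxima of energy $E_*>1/4$. We fix $r$ and let $E$ range over all of $(0,E_*)$.

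A solution is called *bounded* if it is bounded for all real $t$. It then has $|u|,|v|,|X|,|Y|\le1$, because each of these is strictly convex wherever it exceeds 1. The energy bounds the velocities. Hence any sequence of bounded solutions with energies in $(0,E_*)$ has a subsequence converging, with derivatives and uniformly on finite intervals, to a bounded solution. By (3) and (4), each of $u,v,X,Y$ has only simple zeros unless it vanishes identically.

### 2.1. The straight-line orbits

The orbits $\gamma_\pm$ are the oscillations along $v=\pm u$. On $\gamma_+$ we have $Y=0$. Let $T$ be the half period, and take $X(0)=0$ and $X>0$ on $(0,T)$. The normal variational equation is

$$\ddot\eta+(1-\rho X^2)\eta=0 .\tag{6}$$

Let $\eta_1,\eta_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. The coefficient is even and $T$-periodic, so the monodromy over time $T$ has trace $4\eta_1(T/2)\dot\eta_2(T/2)-2$ (Magnus & Winkler 1966, Ch. 1). We have

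$$\frac{d}{dt}(\dot\eta X-\eta\dot X)=(\rho-1)X^3\eta,\qquad \frac{d}{dt}(\dot\eta\dot X-\eta\ddot X)=(\rho-3)X^2\dot X\eta .\tag{7}$$

The first identity shows that $\eta_2/X$ increases on $(0,T/2]$. Thus $\eta_2>0$ there and $\dot\eta_2(T/2)>0$.

If $\eta_1$ were positive on $[0,T/2)$, the second identity would give $\eta_1(T/2)<0$, a contradiction. So $\eta_1$ has a zero in $(0,T/2)$. By Sturm's separation theorem it has no other in $(0,T/2]$, and therefore $\eta_1(T/2)<0$. The trace is less than $-2$ for all $0<E<E_*$. By symmetry the same holds for $\gamma_-$, which proves (a).

### 2.2. The Poincaré map

Use coordinates $(u,p=\dot u)$ on the section $v=0$, $\dot v>0$. Call the piece of an orbit between consecutive zeros of $v$ a *half-turn*. Let $F(u,p)$ be the value of $(-u,-p)$ after one half-turn. Then $F^2$ is the usual Poincaré map. The map $F$ is injective, preserves area, and is analytic in $(u,p,E)$ on its open domain. It commutes with $(u,p)\mapsto(-u,-p)$, and the reflection $R(u,p)=(u,-p)$ satisfies $RFR=F^{-1}$.

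For $E<1/4$ the motion on $\Sigma$ stays in a compact subset of $u^2+v^2<1$. There $1-v^2-ru^2$ has a positive lower bound, so $v$ oscillates and $F$ is a diffeomorphism of an open disc. For $E\ge1/4$ some orbits do not return.

The orbits $\gamma_\pm$ give fixed points $P_\pm=(0,\pm\sqrt E)$. By Sect. 2.1 their multipliers are $\lambda>1$ and $1/\lambda$. Parametrize the unstable curve of $P_+$ in Poincaré's way,

$$\psi_E(0)=P_+,\qquad \psi_E(\lambda s)=F(\psi_E(s)),\tag{8}$$

where $\psi_E(s)$ is analytic in $(s,E)$. Relation (8) extends $\psi_E$ from small $s$ wherever $F$ is defined. The curve $R\psi_E$ is the stable curve of $P_-$. The symmetry $Y\to-Y$ preserves both $\gamma_\pm$ and exchanges the two unstable branches of $\gamma_+$. We therefore consider only $s>0$.

We say that there is a *connection* at energy $E$ if $\psi_E(s)$ is defined for all $s>0$ and tends to $P_-$ as $s\to\infty$. The unstable branch then coincides with a stable branch of $P_-$, so the separatrix is unsplit. Let $\mathcal C\subset(0,E_*)$ be the set of energies with a connection.

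### 2.3. The averaged map

The map of CV acts on $0\le J\le h$ and can be written

$$\begin{aligned}J_n&=J_{n+1}+2\epsilon\alpha J_{n+1}(h-J_{n+1})\sin2\phi_n,\\ \phi_{n+1}&=\phi_n+\epsilon(h-2J_{n+1})(2\alpha-3\beta-\alpha\cos2\phi_n).\end{aligned}\tag{9}$$

In type A the equation $\cos2\phi=2-3\beta/\alpha$ defines four rays, which are exactly invariant under (9).

For $\epsilon\le\epsilon_{\rm esc}$ we have $2\epsilon\alpha h<1$, so the first line of (9) is an increasing bijection of $[0,h]$. On the rays $\sin2\phi\neq0$, and it has no interior fixed point. Each ray is thus a separatrix joining the axial orbits $J=0$ and $J=h$. For fixed $J_{n+1}$ the second line is increasing in $\phi_n$, so no orbit passes from one of the four sectors to another. In type A the separatrices of the map are therefore unsplit for every $\epsilon\le\epsilon_{\rm esc}$.

## 3. Heteroclinic orbits

**Proposition 1.** *For every $E\in(0,E_*)$ there is an orbit tending to $\gamma_+$ as $t\to-\infty$ and to $\gamma_-$ as $t\to+\infty$.*

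We construct periodic orbits on which $u$ oscillates slightly faster than $v$, and pass to a limit. The method of prescribing zeros and then optimizing their positions goes back to Nehari (1961). Here the positions must maximize the action. We also use convexity in the squares of the unknowns, as in Benguria et al. (1981).

*Proof.* The Lagrangian of (3) is

$$\mathcal L(u,v)=\ell(u)+\ell(v)-\tfrac r4(u^2-v^2)^2,\qquad \ell(f)=\tfrac12\dot f^2-\tfrac12f^2+\tfrac{1+r}4f^4 .\tag{10}$$

Let $m(l)$ be the minimum of $\int_0^l(\ell(f)+E/2)\,dt$ over functions vanishing at both ends, with $m(0)=0$. The non-negative minimizer $f_l$ is zero for $l\le\pi$. For $l>\pi$ it is the Duffing half-wave of duration $l$, whose energy $e(l)$ increases strictly from $0$ to $E_*/2$. Put $e=0$ for $l\le\pi$. Then $m'(l)=E/2-e(l)$. So $m$ is concave, tends to $-\infty$ as $l\to\infty$, and attains its maximum $\sigma>0$ only at $l=T$.

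*Prescribed zeros.* On a circle of length $L$ mark $N+1$ points $s_i$ and $N$ points $t_j$, allowing coincidences. Let $\Phi$ be the minimum of

$$A(U,W)=\oint(\mathcal L(U,W)+E)\,dt$$

over non-negative $H^1$ functions with $U(s_i)=W(t_j)=0$. By coercivity it is attained, say at $(U,W)$.

Join $(U,W)$ to another admissible pair $(\tilde U,\tilde W)$ by interpolating the squares linearly, with parameter $\theta\in[0,1]$. The kinetic term is convex in $\theta$ and the potential term is quadratic. Along the path, therefore,

$$\Phi\le A\le(1-\theta)\Phi+\theta A(\tilde U,\tilde W)-\tfrac14\theta(1-\theta)\oint(d_1^2+d_2^2+2rd_1d_2)\,dt,$$

where $d_1=\tilde U^2-U^2$ and $d_2=\tilde W^2-W^2$. Dividing by $\theta$ and letting $\theta\to0$ gives

$$A(\tilde U,\tilde W)-\Phi\ge\tfrac{1-r}4\oint(d_1^2+d_2^2)\,dt .\tag{11}$$

In particular the minimizer is unique.

Now let $\tilde U$ equal $f_l$ on each gap of length $l$ between the $s_i$, and define $\tilde W$ likewise from the $t_j$. Equations (10) and (11) give

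$$\sum(\sigma-m(l))+\tfrac r4\oint(\tilde U^2-\tilde W^2)^2dt+\tfrac{1-r}4\oint(d_1^2+d_2^2)\,dt\le(2N+1)\sigma-\Phi,\tag{12}$$

where the sum runs over all $2N+1$ gaps. Every term on the left is non-negative.

*Choice of the zeros.* We maximize $\Phi$ over $L$ and the marked points. First take $L=NT$ and put both sets of points at the multiples of $T$, with one $s_i$ doubled. Since $r<1$, we have $\mathcal L(U,W)\ge2\ell(f)$ for $f^2=(U^2+W^2)/2$. This configuration therefore has $\Phi\ge2N\sigma$.

In general $\Phi\le EL$, and (12) shows that $\Phi\to-\infty$ as $L\to\infty$. Moreover $\Phi$ is upper semicontinuous. Indeed, for small $\kappa>0$ the functions $\max(U-\kappa,0)$ and $\max(W-\kappa,0)$ approximate $U,W$ in $H^1$, and after rescaling time they are admissible for all nearby configurations. So the maximum is attained.

At a maximum, $L\ge2N\sigma/E$ and the right side of (12) is at most $\sigma$. Since $U^2-W^2=(\tilde U^2-\tilde W^2)-d_1+d_2$, we get

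$$\oint(U^2-W^2)^2dt\le\frac{12\sigma}{\min(r,1-r)}\qquad\text{for every }N.\tag{13}$$

By (12), all but a bounded number of gaps have length close to $T$. Thus $\oint\tilde U^4$ and $\oint\tilde W^4$ tend to infinity with $N$, while $\oint d_1^2$ and $\oint d_2^2$ stay bounded. For large $N$ neither $U$ nor $W$ vanishes identically.

It follows that the $s_i$ are distinct. Otherwise we could move a redundant point to a place where $U>0$, which by uniqueness would increase $\Phi$. The $t_j$ are distinct for the same reason.

*The maximizer gives a solution.* Away from its own marked points, each of $U,W$ satisfies its equation in (3). Move one $s_i$ by composing $U$ alone with a smooth family of diffeomorphisms, supported near $s_i$ and equal to the identity at $\tau=0$. This replaces $A$ by a functional $A_\tau$ on the original admissible set, with $\partial_\tau A_\tau$ continuous in $(\tau,U,W)$. Its minimizers satisfy

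$$A_\tau(U_\tau,W_\tau)\le\Phi\le A_0(U_\tau,W_\tau).$$

As $\tau\to0$ they form a minimizing family for $A_0$, so by uniqueness they converge to $(U,W)$ in $H^1$. Using both signs of $\tau$, we obtain $\partial_\tau A_\tau(U,W)=0$ at $\tau=0$. Integration by parts turns this into $\dot U(s_i+)^2=\dot U(s_i-)^2$. The same holds for $W$ at each $t_j$.

Lift $U,W$ to the real line and change the sign of each at its marked points. The result $(u,v)$ is $C^1$, so it is a bounded solution of (3). Applying the same argument to a dilation of the circle gives $\oint[\frac12(\dot u^2+\dot v^2)+V-E]\,dt=0$, so its energy is $E$. It satisfies

$$u(t+L)=(-1)^{N+1}u(t),\qquad v(t+L)=(-1)^Nv(t).\tag{14}$$

*The limit $N\to\infty$.* Take small disjoint closed neighbourhoods of $\gamma_+$ and $\gamma_-$ in phase space, exchanged by the reflections in (14). The only bounded solutions of energy $E$ with $u^2=v^2$ on an interval are $\gamma_\pm$. By compactness, $\int_t^{t+1}(u^2-v^2)^2$ has a positive lower bound whenever the state at time $t$ lies outside both neighbourhoods. By (13), these times are covered in each interval of length $L$ by a bounded number of unit intervals.

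Along a subsequence, group these intervals into clusters of bounded length, separated by gaps whose lengths tend to infinity. During each gap the orbit stays in one neighbourhood. By (14), some cluster is preceded by a stay near $\gamma_+$ and followed by a stay near $\gamma_-$. Centre time on that cluster and take a limit. The limit has $\int_{\mathbb R}(u^2-v^2)^2<\infty$, so it approaches $\gamma_+\cup\gamma_-$ at both ends. It goes from $\gamma_+$ to $\gamma_-$. ∎

After applying $Y\to-Y$ if necessary, this orbit lies on our chosen branch. Since $p<0$ at $P_-$, we conclude:

$$\text{for every }E\in(0,E_*)\text{ there is }s_1>0\text{ such that }\psi_E(s_1)\text{ is defined and has }p<0.\tag{15}$$

## 4. Splitting of the separatrices

### 4.1. Orbits on a connection

**Proposition 2.** *On a connection, each half-turn contains exactly one zero of each of $u$, $X$ and $Y$. Along each orbit, $X\dot X$ is non-zero and has the same sign at all zeros of $Y$.*

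*Proof.* If an orbit passes through the origin at $t_0$, then $X$ and $Y$ are odd about $t_0$. If $Y=\dot X=0$ at $t_0$, then $X$ is even and $Y$ is odd about $t_0$. In both cases an orbit coming from $\gamma_+$ returns to $\gamma_+$. Neither can happen on a connection.

Hence no two of $u,v,X,Y$ vanish together, and $X\dot X\ne0$ when $Y=0$. All zeros are simple. So the numbers of zeros of $u,X,Y$ in the half-turn starting at $\psi_E(s)$ do not depend on $s$. By (8) they are the same in every half-turn of an orbit.

As $t\to-\infty$ the spacings of the zeros of $u,v,X$ tend to $T$. As $t\to+\infty$ so do those of $v$ and $Y$. Each of the three numbers is therefore 1. The sign of $X\dot X$ at the zero of $Y$ is continuous in $s$, hence constant. ∎

### 4.2. Energies near the maxima

**Proposition 3.** *There is no connection for $E$ sufficiently close to $E_*$.*

As $E\to E_*$, the orbit $\gamma_+$ tends to a cycle between two maxima. Related symmetric loops were studied through local return maps by Bakrani et al. (2022) and Bakrani (2024). Here a gradient bound of the kind introduced by Modica (1985) is enough.

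*Proof.* Every bounded solution satisfies $2\dot X^2\le(1-X^2)^2$. Otherwise, by symmetry, there is a time at which $X\ge0$ and $Z=\sqrt2\dot X-(1-X^2)>0$. But $\dot Z=\sqrt2X(Z+\rho Y^2)$ and $\sqrt2\dot X\ge Z$. So $Z$ never decreases afterwards, and $X$ is unbounded. Equation (5) now gives, for every bounded solution,

$$\dot Y^2+(1-\rho X^2)Y^2\ge-2\delta .\tag{16}$$

Suppose that connections exist along a sequence $\delta\to0$. Let $w^2=Y^2+\dot Y^2$ at the zero of $X$ in the half-turn starting at $\psi_E(s)$. This is continuous in $s$ and tends to 0 as $s\to0$. Its lower limit as $s\to\infty$ is at least $\frac12-2\delta$. We can therefore choose an orbit with $w=\delta^{1/4}$. Put $t=0$ at that zero, and change the sign of $X$ if necessary so that $\dot X(0)>0$.

By (5), $X\to X_0=\tanh(t/\sqrt2)$. Along a subsequence $Y/w$ tends to a non-zero solution $\eta$ of (6) with $X=X_0$. Both limits hold in $C^1$ on finite intervals. Dividing (16) by $w^2$ gives $\dot\eta^2-\eta\ddot\eta\ge0$. In other words,

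$$\dot\eta/\eta\ \text{ is non-increasing on every interval where }\eta\ne0.\tag{17}$$

We now solve for $\eta$. Put $b=\sqrt{\rho-1}$, $\mu=\sqrt2\,b$, $\xi=(1+X_0)/2$, and $\nu(\nu+1)=2\rho$ with $1<\nu<2$. Then $\mu^2=(\nu-1)(\nu+2)$, so $-1<\mu-\nu<0$ and $\Gamma(\mu-\nu)<0$. The substitution $\eta=e^{bt}g(\xi)$ gives

$$\xi(1-\xi)g''+(1+\mu-2\xi)g'+\nu(\nu+1)g=0 .$$

Let $\eta_L=e^{bt}g(\xi)$ with $g={}_2F_1(-\nu,\nu+1;1+\mu;\xi)$. By Gauss's formula,

$$g(1)=\frac{\Gamma(1+\mu)\Gamma(\mu)}{\Gamma(1+\mu+\nu)\Gamma(\mu-\nu)}<0 .$$

The derivative $g'$ is a negative multiple of ${}_2F_1(1-\nu,\nu+2;2+\mu;\xi)$, whose Taylor coefficients after the first are all negative. For $\mu\le1$ this series diverges to $-\infty$ at $\xi=1$. For $\mu>1$ its sum there is

$$\frac{\Gamma(2+\mu)\Gamma(\mu-1)}{\Gamma(1+\mu+\nu)\Gamma(\mu-\nu)}<0 .$$

In both cases $g'>0$ near $\xi=1$. Consequently

$$\eta_L\to-\infty\ \text{ as }t\to+\infty,\qquad \dot\eta_L-b\eta_L>0\ \text{ for large }t.\tag{18}$$

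Also $\eta_L(0)>0$. For if $t_0\le0$ were the first zero of $\eta_L$, integrating the first identity in (7) from $-\infty$ would give $\dot\eta_L(t_0)X_0(t_0)<0$, although both factors are non-positive.

The function $\eta_R(t)=\eta_L(-t)$ is a second solution. It is independent of $\eta_L$, since it is positive and decreases to zero for large $t$. Write $\eta=c_L\eta_L+c_R\eta_R$.

Suppose that $c_L>0$ and $c_R\le0$. By (18), for large $t$ we have $\eta<0$ and $\dot\eta-b\eta>0$, so $\dot\eta/\eta<b$. But $\eta$ is a growing solution, so $\dot\eta/\eta\to b$. This contradicts (17). Using also $\eta\to-\eta$ and $t\to-t$, we conclude that $c_Lc_R>0$.

We may take both coefficients positive. Then $\eta(0)>0$ and $\eta\to-\infty$ at both ends, so $\eta$ has simple zeros at times $t_-<0<t_+$. For small $\delta$ the function $Y$ has zeros near $t_\pm$. At these zeros $X\dot X$ has opposite signs, as $X_0\dot X_0$ does. This contradicts Proposition 2. ∎

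### 4.3. Continuation in the energy

**Proposition 4.** *The set $\mathcal C$ has no accumulation point in $(0,E_*)$.*

*Proof.* Suppose that distinct $E_j\in\mathcal C$ tend to $E_0\in(0,E_*)$. We show that $\mathcal C$ contains a neighbourhood of $E_0$. The set of accumulation points is then open and closed in $(0,E_*)$, and Proposition 3 forces it to be empty.

First, the half-turns on these connections have uniformly bounded duration. If not, Proposition 2 gives arbitrarily long time intervals on which $uvXY\ne0$. In the limit we obtain a bounded solution of energy $E_0$ that stays in one closed sector between an axis and a diagonal. Its angular momentum $M=u\dot v-v\dot u$ is monotone, because

$$\dot M=(1-r)uv(v^2-u^2).$$

Any solution in its $\omega$-limit set has $\dot M\equiv0$, so it stays on a half-axis or a half-diagonal. Non-constant bounded solutions on an axis or a diagonal cross the origin, so this solution is an equilibrium. Since $0<E_0<E_*$ it is a saddle, say $(0,1)$. The approximating orbits then spend arbitrarily long times arbitrarily near $(0,1)$ with $u\ne0$. There the coefficient $1-u^2-rv^2$ in (3) is close to $1-r>0$, which contradicts Sturm's comparison theorem.

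For small $s$, the orbit of $\psi_{E_0}(s)$ is a limit of orbits on the connections. It is therefore bounded and completes every half-turn. Hence $\psi_{E_0}(s)$ is defined for all $s>0$.

Next take $s_1$ from (15) at $E=E_0$. For large $j$ the point $\psi_{E_j}(s_1)$ also has $p<0$. So the connection meets the fixed line $p=0$ of $R$ at some $s<s_1$. The connection and its image under $R$ are stable branches of $P_-$ with a common point, so they coincide. Thus $R$ maps the connection onto itself and reverses its order. This gives $\psi_{E_j}([s_1,\infty))\subset R\psi_{E_j}((0,s_1])$. Applying $F^k$,

$$\psi_{E_j}([\lambda^ks_1,\infty))\subset R\psi_{E_j}((0,\lambda^{-k}s_1]),\qquad \lambda=\lambda(E_j).\tag{19}$$

Take a small box about $P_-$ in which, for $E$ near $E_0$, the local stable curve has an analytic equation $K(u,p,E)=0$. Fix $k$ so that the right side of (19) lies in a smaller concentric box for all large $j$. Fix $I=[s_2,s_3]$ with $s_2>\lambda(E_0)^ks_1$ and $s_3>\lambda(E_0)s_2$.

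By (19) and continuity, $\psi_{E_0}(I)$ lies inside the box. The function $K(\psi_E(s),E)$ is therefore analytic near $I\times\{E_0\}$. It vanishes for $s\in I$ and $E=E_j$ with $j$ large, so it vanishes identically. For all $E$ near $E_0$, a full fundamental segment of the unstable branch thus lies on the local stable curve of $P_-$. This means $E\in\mathcal C$. ∎

## 5. Chaotic motion

Since $1/4<E_*$, Proposition 4 shows that $\mathcal C\cap(0,1/4)$ is finite or a sequence tending to zero. This is the exceptional set of the Theorem. Fix $E<1/4$ outside it. Then $F$ is a diffeomorphism of a disc and $\psi=\psi_E$ is defined for all $s$.

By (15) there is a point $z=\psi(s_*)$ on $p=0$. The arcs

$$C_u=\psi([s_*,\lambda s_*]),\qquad C_s=R\psi([s_*/\lambda,s_*])$$

both join $z$ to $Fz$, and we orient them in this direction.

*The arcs meet finitely often.* Otherwise, being analytic, they share a sub-arc. After iteration, $\psi$ maps some interval into a compact local stable arc having $P_-$ in its interior. Take the maximal such interval. It cannot extend to $s=0$. If it were bounded, analyticity and injectivity would make its ends map to the two ends of the stable arc. Its image would then contain $P_-$, which is not on the unstable curve of $P_+$. So the interval extends to infinity and $E\in\mathcal C$, contrary to assumption.

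*The arcs cross.* We use the relation between action and area (MacKay et al. 1984). Let $S=\int(\dot u^2+\dot v^2)\,dt$ over a half-turn, regarded as a function of the initial point. Then $dS=F^*(p\,du)-p\,du$. Integrating from $P_+$ to $z$ along the unstable curve, and from $P_-$ to $z$ along the stable curve, gives

$$\int_{C_u}p\,du=S(z)-S(P_+),\qquad \int_{C_s}p\,du=S(z)-S(P_-).\tag{20}$$

By symmetry $S(P_+)=S(P_-)$. The closed curve $C_u-C_s$ therefore has zero signed area.

Suppose that the arcs only touch at their interior common points. An arbitrarily small displacement then turns $C_u-C_s$ into a Jordan curve. So its winding number takes only the value 0 and one of the values $\pm1$. The winding number jumps across $C_u\setminus C_s$, so the signed area is non-zero, a contradiction. Hence the unstable curve of $P_+$ crosses the stable curve of $P_-$, with contact of finite odd order. The symmetry $(u,p)\mapsto(-u,-p)$ gives a similar crossing of the unstable curve of $P_-$ with the stable curve of $P_+$.

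*There is a transverse homoclinic point.* This step is classical for analytic systems (see Churchill & Rod 1980), and we include the short argument. By Moser (1956) there are analytic coordinates near $P_-$ in which

$$F(q_1,q_2)=\left(q_1\Omega(q_1q_2),\;q_2/\Omega(q_1q_2)\right),\qquad\Omega(0)=\lambda .$$

After iteration, the two crossings lie at points $(0,\bar q_2)$ and $(\bar q_1,0)$ well inside this chart.

Near the first crossing, the unstable curve of $P_+$ has a piece $q_2=q_2(q_1)$ on which $q_1$ has the sign of $\bar q_1$. Since the contact has finite order, $q_2\to\bar q_2$ and $q_1\,dq_2/dq_1\to0$ as $q_1\to0$. Where $|q_1|$ is of order $\lambda^{-n}$, the image coordinate $q_1'=q_1\Omega^n$ satisfies

$$q_1'=\lambda^nq_1(1+o(1)),\qquad \frac{d\ln|q_1'|}{d\ln|q_1|}=1+o(1).$$

The product $q_1q_2$ is conserved. So the $n$-th image of this piece contains a graph over a fixed interval about $\bar q_1$, with height of exact order $\lambda^{-n}$ and slope $O(\lambda^{-n})$.

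The stable curve of $P_+$ crosses the axis at $(\bar q_1,0)$ with some odd order $k$, so it meets this graph for large $n$. At the meeting point its slope has magnitude at least a constant times $\lambda^{-n(1-1/k)}$. For large $n$ the two slopes differ. This is a transverse homoclinic point of $P_+$, and by symmetry $P_-$ has one too.

By the Smale–Birkhoff theorem, an iterate of $F$ has a hyperbolic invariant set on which it is conjugate to the full shift on two symbols. The flow therefore has positive topological entropy, and the orbits of this set have positive Lyapunov characteristic number. A transverse homoclinic point also excludes a non-constant analytic invariant of $F^2$ (Moser 1973, Ch. III), and hence a non-constant analytic integral on $\Sigma$. This completes the proof of the Theorem. ∎

## 6. Discussion

The chaos observed by CV for two choices of $\alpha,\beta$ at the escape perturbation occurs in every Hamiltonian of types A and B. For any $\epsilon_0>0$, it is present at all but finitely many $\epsilon$ in $[\epsilon_0,\epsilon_{\rm esc})$. The ranges of $\alpha/\beta$ cannot be extended to their end points $0$, $1$ and $3$, which are integrable. In type A the map (9) has four exactly invariant rays, so its separatrices do not split at any resolution.

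The Theorem also strengthens the known non-integrability for these types. Since $E$ is proportional to $\epsilon h$, we may fix $\epsilon$ and let $h\to0$, so that $\Sigma$ shrinks to the equilibrium. A real-analytic integral on a ball about the equilibrium is constant on $\Sigma$ for all small $h$ outside a sequence. It is therefore functionally dependent on $H$. This excludes local analytic second integrals as well as rational ones.

The results have three limits:

1. We have not shown that the exceptional set is empty, or located its points. The Theorem therefore does not certify an individually prescribed $\epsilon$.
2. We have no lower bound for the width of the layer, and we do not prove that chaotic orbits fill a positive area.
3. Type C is not covered. At small $\epsilon$ its hyperbolic orbits are loops, and inequality (12) controls the orbits only for $0<r<1$.

## References

- Acosta-Humánez P., Alvarez-Ramírez M., Stuchi T.J., 2018, SIAM J. Appl. Dyn. Syst. 17, 78 (arXiv:1710.00227)
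- Armbruster D., Guckenheimer J., Kim S., 1989, Phys. Lett. A 140, 416
- Bakrani S., 2024, arXiv:2411.02641
- Bakrani S., Lamb J.S.W., Turaev D., 2022, J. Differential Equations 327, 1 (arXiv:2008.01911)
- Baldomá I., Capiński M.J., Giralt M., Guardia M., 2023, arXiv:2312.13138
- Benguria R., Brezis H., Lieb E.H., 1981, Commun. Math. Phys. 79, 167
- Caranicolas N.D., Vozikis Ch.L., 1999, *Order and chaos in galactic maps*, A&A 349, 70 (CV)
- Churchill R.C., Rod D.L., 1980, J. Differential Equations 37, 23
- de Paulo N.V., Salomão P.A.S., 2019, Trans. Amer. Math. Soc. 372, 859
- Gelfreich V., 1999, Commun. Math. Phys. 201, 155
- Grotta Ragazzo C., 1997, Commun. Pure Appl. Math. 50, 105
- Llibre J., Roberto L., 2013, Ap&SS 343, 69
- MacKay R.S., Meiss J.D., Percival I.C., 1984, Physica D 13, 55
- Magnus W., Winkler S., 1966, *Hill's Equation*, Interscience, New York
- Modica L., 1985, Commun. Pure Appl. Math. 38, 679
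- Moser J., 1956, Commun. Pure Appl. Math. 9, 673
- Moser J., 1973, *Stable and Random Motions in Dynamical Systems*, Princeton Univ. Press
- Nehari Z., 1961, Acta Math. 105, 141
- Paradela J., Terracini S., 2022, arXiv:2212.05684
- Xia Z., 1992, J. Differential Equations 96, 170
- Yagasaki K., 2000, Arch. Ration. Mech. Anal. 154, 275
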